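\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[english]{babel}
\usepackage[margin=30mm]{geometry}
\title{A short proof of the pitchfork bifurcation\\ in a frustrated nematic cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We consider the Landau-de Gennes model of a nematic layer whose two plates impose orthogonal directors. X.~Lamy proved that, for reduced temperatures near $-8$, the unique equilibrium of a thin layer becomes unstable at a critical thickness, where it undergoes a symmetric pitchfork bifurcation. We give a short and elementary proof of this theorem. Using the solution itself as the space variable makes the stability problem explicit, and a one-line identity then shows that the critical eigenvalue has negative derivative. A single shooting argument gives both the extension to nearby temperatures and the pitchfork. As a complement, we show that the bifurcation is supercritical and that the new solutions are stable.
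\end{abstract}

\section{Introduction}\label{s_intro}

In Landau-de Gennes theory \cite{degennes}, the local state of a nematic liquid crystal is a symmetric traceless $3\times3$ matrix $Q$. Suppose that a layer of such material lies between two plates which force the molecules into orthogonal directions. The conflict can be resolved in two ways. Either the eigenvectors of $Q$ stay fixed and two eigenvalues cross (\textit{eigenvalue exchange}), or the eigenvectors turn by a right angle, clockwise or anticlockwise (\textit{bent director}).

The outcome depends on a reduced temperature $\theta$ and a reduced thickness $\lambda$. The computations of \cite{pgk94,bisi03} show eigenvalue exchange in thin cells, giving way to a pair of bent director states as $\lambda$ increases. Lamy \cite{lamy} established this transition rigorously.

\vskip .3cm
\noindent\textbf{Theorem} (Lamy)\textbf{.} \textit{For every $\theta$ close enough to $-8$, a sufficiently thin cell has exactly one equilibrium. It lies on a smooth branch $\lambda\mapsto\chi_\lambda$ of eigenvalue exchange solutions, which is stable below a critical thickness $\lambda_c$ and unstable above it. Near $(\lambda_c,\chi_{\lambda_c})$, the equilibria form a symmetric pitchfork.}
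\vskip .3cm

Our purpose is to give a simpler proof. The precise statements are Theorems~\ref{t_special} and~\ref{t_main} below. They contain Theorems~5.1 and~5.2 and Corollary~6.3 of \cite{lamy} (we use the numbering of the arXiv version).

As in \cite{lamy}, we start from the fact that at $\theta=-8$ the branch is described by a scalar equation. The main difficulty is to show that the first eigenvalue $\mu(\lambda)$ for symmetry-breaking perturbations crosses zero, and does so transversally. In \cite{lamy} the scalar profile is found by minimization and shown to be unique. Its monotonicity with respect to the thickness is proved first qualitatively, then quantitatively, and its limit on the whole line is analysed. The Crandall-Rabinowitz theorem \cite{cr71} is then applied in Sobolev spaces, and a further continuation argument handles $\theta\approx-8$. This strategy was carried over to square wells in \cite{cms}. We know of no other proof of the Theorem.

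We replace these steps by two arguments. First, we take the value of the profile as the independent variable, and its first integral as the parameter. The profile then disappears from the problem, and $\mu$ becomes the minimum of an explicit Rayleigh quotient on a fixed interval. Differentiating the quotient gives $\mu'<0$, and a quadratic test function gives $\mu<0$ for thick cells. Second, we shoot from one plate to the other, with $\theta$ among the parameters. The equation for the symmetry-breaking component has the form $q_3''=\lambda^2Wq_3$, so the last boundary condition is a product of two factors. They give the two curves of the pitchfork. Only basic ODE theory and the finite-dimensional implicit function theorem are used, and no result of \cite{lamy} is assumed.

Several ingredients are borrowed. The uniqueness argument for thin cells is a one-dimensional form of that in \cite[Appendix~B]{lamy}, and our test function is the one of \cite[Proposition~5.8]{lamy}, written in the new variable. Parametrizing solutions by a first integral is the classical time map method; see \cite{dacosta} for a phase plane analysis of another nematic cell. Identity \eqref{jacobi} is Jacobi's, and the function $G$ in \eqref{mprime} is of the type introduced by Sonin \cite[\S7.31]{szego}. Factoring out the trivial branch is the idea underlying \cite{cr71}.

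Sections~\ref{s_mod} and~\ref{s_ee} fix the notation, and Section~\ref{s_small} deals with thin cells. The change of variable is carried out in Section~\ref{s_special} and the shooting argument in Section~\ref{s_perturb}, which completes the proof. Appendix~\ref{a_dir}, which is not needed for the Theorem, determines the direction and the stability of the new branch.

\section{Model}\label{s_mod}

We use the dimensionless model of \cite{bisi03,lamy}. A configuration is a map
\begin{equation*}
Q=\begin{pmatrix}-2q_1&0&0\\0&q_1-q_2&q_3\\0&q_3&q_1+q_2\end{pmatrix}
\end{equation*}
of $x\in[-1,1]$, identified with $(q_1,q_2,q_3)$. Its Frobenius norm is given by $|Q|^2=2S$, where $S=3q_1^2+q_2^2+q_3^2$. For $\theta<1$ and $\lambda>0$ the energy is, up to a constant,
\begin{gather*}
E_\lambda(Q)=\int_{-1}^1\Big(\frac{|Q'|^2}{2\lambda^2}+f(Q)\Big)dx,\\
f(Q)=\frac\theta3S+4q_1(q_1^2-q_2^2-q_3^2)+\frac12S^2.
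\end{gather*}
It is defined on the affine space $\mathcal H$ of $H^1$ maps such that
\begin{equation}\label{bc}
Q(\pm1)=(q_+,\mp3q_+,0),\qquad 6q_+=1+\sqrt{1-\theta}.
\end{equation}
The \textit{equilibria}, or critical points of $E_\lambda$ in $\mathcal H$, are the smooth solutions of $Q''=\lambda^2\nabla f(Q)$ satisfying \eqref{bc}. In components, this equation is
\begin{equation}\label{EL}
\left\{\begin{aligned}
q_1''&=\lambda^2\Big[\Big(q_1-\frac23\Big)(4q_1+S)+\frac{\theta+8}3\,q_1\Big],\\
q_2''&=\lambda^2Wq_2,\\
q_3''&=\lambda^2Wq_3,
\end{aligned}\right.
\end{equation}
where $W=W(Q)=\theta/3-4q_1+S$.

\section{Eigenvalue exchange configurations}\label{s_ee}

An \textit{eigenvalue exchange solution} is an equilibrium $\chi$ with $q_3\equiv0$. Since $f$ is even in $q_3$, the second variation at $\chi$ splits as
\begin{equation*}
D^2E_\lambda(\chi)[h_1,h_2,h_3]=\Phi[h_1,h_2]+\Psi[h_3],\qquad h_i\in H_0^1(-1,1),
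\end{equation*}
with
\begin{equation}\label{Psi}
\Psi[h]=2\int_{-1}^1\Big(\frac{(h')^2}{\lambda^2}+W(\chi)h^2\Big)dx.
\end{equation}
The first eigenvalues of the two forms are
\begin{equation*}
\nu=\min\frac{\Phi[h_1,h_2]}{\int(h_1^2+h_2^2)},\qquad \mu=\min\frac{\Psi[h]}{\int h^2}.
\end{equation*}
The solution is stable if both are positive, and unstable if one of them is negative.

We recall a standard fact of Sturm-Liouville theory \cite[Chapter~2]{pt}. The first Dirichlet eigenvalue of $-d^2/dx^2+V$ on $(-1,1)$ is simple and has a positive eigenfunction; if the potential $V$ depends smoothly on parameters, then so do this eigenvalue and the normalized eigenfunction. In our case $V=\lambda^2W(\chi)$, and the eigenvalue is $\lambda^2\mu/2$.

\section{The limit of very small cell thickness}\label{s_small}

\begin{prop}\label{p_unique}
Let $\theta<1$. For $\lambda$ small enough there is at most one equilibrium.
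\end{prop}

\begin{proof}
The leading term of $f$ is $|Q|^4/8$, so there is $M\geq|Q(\pm1)|$ such that $\nabla f(Q)\cdot Q>0$ for $|Q|>M$. Every equilibrium satisfies $|Q|\leq M$: otherwise $|Q|^2$ would have an interior maximum at which $(|Q|^2)''\geq2\lambda^2\nabla f(Q)\cdot Q>0$. Let $K$ be a Lipschitz constant of $\nabla f$ on $\{|Q|\leq M\}$. By the equation and Poincar\'e's inequality, the difference $P$ of two equilibria satisfies
\begin{equation*}
\int|P'|^2\leq\lambda^2K\int|P|^2\leq\frac{4\lambda^2K}{\pi^2}\int|P'|^2.
\end{equation*}
Hence $P=0$ if $4\lambda^2K<\pi^2$.
\end{proof}

\section{The special temperature $\theta=-8$}\label{s_special}

\begin{thm}\label{t_special}
Let $\theta=-8$. There is a smooth branch $(0,+\infty)\ni\lambda\mapsto\chi_\lambda$ of eigenvalue exchange solutions, with $\chi_\lambda'(-1)\to(0,-2,0)$ as $\lambda\to0$, along which
\begin{equation*}
\nu(\lambda)>0\ \text{ and }\ \mu'(\lambda)<0\ \text{ for all }\lambda,\qquad\mu(\lambda)<0\ \text{ for large }\lambda.
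\end{equation*}
\end{thm}

\begin{proof}
\textit{Step 1: the branch.} Here $q_+=2/3$, and for $\chi=(2/3,q,0)$ we have $W(\chi)=q^2-4$. So $\chi$ is an equilibrium as soon as
\begin{equation}\label{scalar}
q''=\lambda^2(q^2-4)q,\qquad q(\pm1)=\mp2.
\end{equation}
For $\kappa>0$, put
\begin{equation*}
p(s)=\sqrt{\kappa+\tfrac12(4-s^2)^2},\qquad\lambda=\int_0^2\frac{ds}{p(s)}.
\end{equation*}
Then $d\lambda/d\kappa<0$, and $\lambda$ runs from $+\infty$ to $0$ as $\kappa$ runs from $0$ to $+\infty$. Define $q(x)$ by $\int_0^{q(x)}ds/p=-\lambda x$. This function is smooth in $(\lambda,x)$ and satisfies
\begin{equation*}
q'=-\lambda p(q)<0,\qquad q(\pm1)=\mp2.
\end{equation*}
Differentiating once more gives \eqref{scalar}, and we set $\chi_\lambda=(2/3,q,0)$. As $\lambda\to0$ we have $q'(-1)=-\int_0^2\sqrt\kappa\,ds/p\to-2$.

\textit{Step 2: $\nu>0$.} Linearizing \eqref{EL} at $\chi_\lambda$, we find\footnote{In \cite{lamy} the coefficient $q^2+4$ appears as $q^2+8/3$. Only its sign matters.}
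\begin{equation*}
\Phi[h_1,h_2]=6\int\Big(\frac{(h_1')^2}{\lambda^2}+(q^2+4)h_1^2\Big)+2\int\Big(\frac{(h_2')^2}{\lambda^2}+(3q^2-4)h_2^2\Big).
\end{equation*}
The first integral is positive unless $h_1=0$. The function $z=q'$ has no zero in $[-1,1]$ and solves $z''=\lambda^2(3q^2-4)z$, so an integration by parts gives
\begin{equation}\label{jacobi}
\int\big((h_2')^2+\lambda^2(3q^2-4)h_2^2\big)=\int z^2\big((h_2/z)'\big)^2.
\end{equation}
Since $h_2(\pm1)=0$, this is positive unless $h_2=0$.

\textit{Step 3: $\mu<0$ for large $\lambda$.} In \eqref{Psi}, substitute $s=q(x)$ and $h(x)=k(s)$. Writing $m=\mu/2$ and using a dot for $d/ds$, we obtain
\begin{equation}\label{rayleigh}
m=\min_{k\in H_0^1(-2,2)\setminus\{0\}}R_\kappa[k],\qquad
R_\kappa[k]=\frac{\int_{-2}^2\big(p\,\dot k^2-(4-s^2)\,k^2/p\big)\,ds}{\int_{-2}^2k^2/p\;ds}.
\end{equation}
Take $k=4-s^2$ and let $\kappa\to0$. Then $p$ decreases to $(4-s^2)/\sqrt2$, and the numerator tends to
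\begin{equation*}
\sqrt2\int_{-2}^2(4-s^2)(3s^2-4)\,ds=-\frac{256\sqrt2}{15}<0.
\end{equation*}

\textit{Step 4: $\mu'<0$.} Fix $\kappa$, and let $k$ be a minimizer in \eqref{rayleigh} with $\int k^2/p=1$. The smooth function $\tilde\kappa\mapsto R_{\tilde\kappa}[k]-m(\tilde\kappa)$ is nonnegative and vanishes at $\kappa$, so its derivative vanishes there. As $\partial_\kappa p=1/(2p)$, this means that
\begin{equation}\label{mprime}
\frac{dm}{d\kappa}=\int_{-2}^2\frac{G}{2p^3}\,ds,\qquad G=(p\dot k)^2+(m+4-s^2)k^2.
\end{equation}
The Euler-Lagrange equation of \eqref{rayleigh} is $p\frac{d}{ds}(p\dot k)=-(m+4-s^2)k$, whence
\begin{equation*}
\dot G=-2sk^2.
\end{equation*}
Thus $G$ increases on $[-2,0]$ and decreases on $[0,2]$, while $G=(p\dot k)^2\geq0$ at $s=\pm2$. Therefore $G>0$ in $(-2,2)$ and $dm/d\kappa>0$. Since $d\lambda/d\kappa<0$, we conclude that $\mu'(\lambda)<0$.
\end{proof}

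\section{The perturbed case $\theta\approx-8$}\label{s_perturb}

Fix any $\Lambda$ so large that $\mu(\Lambda)<0$ in Theorem~\ref{t_special}. The next statement includes the case $\theta=-8$.

\begin{thm}\label{t_main}
There is $\eta>0$ such that the following holds whenever $|\theta+8|<\eta$.
\begin{itemize}
\item[(i)] There is a smooth branch $(0,\Lambda]\ni\lambda\mapsto\chi_\lambda$ of eigenvalue exchange solutions, and $\chi_\lambda$ is the only equilibrium for small $\lambda$. Along the branch $\nu>0$ and $\mu'<0$, and $\mu$ vanishes at a point $\lambda_c\in(0,\Lambda)$.
\item[(ii)] Let $h_c$ be a first eigenfunction of $\Psi$ at $\lambda_c$. There are $\delta,\varepsilon>0$ and a neighborhood $\mathfrak A$ of $\chi_{\lambda_c}$ in $\mathcal H$ such that the equilibria $(\lambda,Q)$ in $(\lambda_c-\delta,\lambda_c+\delta)\times\mathfrak A$ are exactly the pairs $(\lambda,\chi_\lambda)$ and the pairs $(\lambda(t),Q_t)$, $|t|<\varepsilon$, where
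\begin{equation}\label{branch}
\lambda(0)=\lambda_c,\qquad Q_t=\chi_{\lambda_c}+t(0,0,h_c)+t^2H_t.
\end{equation}
Here $\lambda(t)$ and $H_t\in H_0^1(-1,1)^3$ are smooth in $t$, and $H_t$ is orthogonal to $(0,0,h_c)$. The function $\lambda(t)$ and the first two components of $H_t$ are even in $t$, and the third component is odd.
\end{itemize}
\end{thm}

Orthogonality may refer to the scalar product $\langle\cdot,\cdot\rangle$ of $L^2$ or of $H_0^1$; the proof is the same.

\begin{proof}
\textit{Step 1: shooting.} For $(a,b)\in\mathbb R^2\times\mathbb R$, solve \eqref{EL} with $Q(-1)=(q_+,3q_+,0)$ and $Q'(-1)=(a,b)$, and set
\begin{equation*}
F(\theta,\lambda,a,b)=\big(q_1(1)-q_+,\ q_2(1)+3q_+\big).
\end{equation*}
We allow $\lambda=0$. The map $F$ is smooth on the open set where the solution reaches $x=1$. It is even in $b$, because \eqref{EL} is invariant under $q_3\mapsto-q_3$.

For the branch of Theorem~\ref{t_special}, write $\chi_\lambda'(-1)=(a_\lambda,0)$, and put $a_0=(0,-2)$. Then $F$ vanishes on the compact arc of points $(-8,\lambda,a_\lambda,0)$, $0\leq\lambda\leq\Lambda$. On this arc the $2\times2$ matrix $\partial_aF$ is invertible. Indeed, it equals $2I$ at $\lambda=0$. For $\lambda>0$, a nonzero vector in its kernel would give a nonzero solution $(h_1,h_2)$ of the linearized equations vanishing at $\pm1$. Then $\Phi[h_1,h_2]=0$, contrary to $\nu>0$.

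By compactness, the implicit function theorem applies uniformly along the arc. So there are $r,\eta>0$ such that, for $|\theta+8|<\eta$, $|b|<\eta$ and $0\leq\lambda\leq\Lambda$, the equation $F=0$ has exactly one solution $a$ with $|a-a_\lambda|<r$. This solution is smooth in $(\theta,\lambda,b)$ and, by uniqueness, even in $b$. Let $Q_{\lambda,b}$ be the corresponding solution of \eqref{EL}; we omit $\theta$ from the notation.

The components $q_1,q_2$ of $Q_{\lambda,b}$ are even in $b$, and $q_3=b\phi$, where
\begin{equation*}
\phi''=\lambda^2W(Q_{\lambda,b})\,\phi,\qquad\phi(-1)=0,\quad\phi'(-1)=1.
\end{equation*}
The only boundary condition left is $q_3(1)=0$. Hence $Q_{\lambda,b}$ is an equilibrium if and only if
\begin{equation}\label{factor}
b\,g(\lambda,b)=0,\qquad\text{where }g(\lambda,b)=\phi(1).
\end{equation}
The function $g$ is smooth, and even in $b$.

\textit{Step 2: the factor $b$.} The maps $\chi_\lambda=Q_{\lambda,0}$ are eigenvalue exchange solutions, and by Proposition~\ref{p_unique} there is no other equilibrium for small $\lambda$. The forms $\lambda^2\Phi$ and $\lambda^2\Psi$ have fixed principal parts, and potentials which are smooth in $(\theta,\lambda)$ up to $\lambda=0$. So $\lambda^2\nu$ is continuous and $\lambda^2\mu$ is smooth up to $\lambda=0$, where both equal $\pi^2/2$. By Theorem~\ref{t_special}, the strict inequalities
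\begin{equation*}
\lambda^2\nu>0,\qquad\lambda^3\mu'=\lambda(\lambda^2\mu)'-2\lambda^2\mu<0,\qquad\mu(\Lambda)<0
\end{equation*}
therefore hold on the whole compact interval $[0,\Lambda]$ when $\theta=-8$. After reducing $\eta$, they hold for $|\theta+8|<\eta$. Since $\mu>0$ for small $\lambda$, this proves~(i).

\textit{Step 3: the factor $g$.} Take $b=0$, and let $\psi_\lambda>0$ be the normalized first eigenfunction of $\Psi$. It solves $\psi_\lambda''=\lambda^2(W-\mu/2)\psi_\lambda$, and $\psi_\lambda'(1)<0$. Integrating $(\phi'\psi_\lambda-\phi\psi_\lambda')'$ gives
\begin{equation}\label{wronskian}
-\psi_\lambda'(1)\,g(\lambda,0)=\frac{\lambda^2}2\,\mu(\lambda)\int_{-1}^1\phi\,\psi_\lambda\,dx.
\end{equation}
At $\lambda_c$, the functions $\phi$ and $\psi_{\lambda_c}$ solve the same equation and vanish at $-1$, so $\phi$ is a positive multiple of $\psi_{\lambda_c}$. Thus \eqref{wronskian} and (i) yield
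\begin{equation*}
g(\lambda_c,0)=0,\qquad\partial_\lambda g(\lambda_c,0)<0.
\end{equation*}
Near $(\lambda_c,0)$, the zeros of $g$ therefore form the graph of a smooth even function $\lambda=\ell(b)$.

If an equilibrium $(\lambda,Q)$ is close to $(\lambda_c,\chi_{\lambda_c})$ in $\mathbb R\times H^1$, then by \eqref{EL} it is close in $\mathbb R\times C^2$. By the uniqueness in Step~1, $Q=Q_{\lambda,b}$ with $b$ small, and by \eqref{factor} either $b=0$ or $\lambda=\ell(b)$. This is the pitchfork.

\textit{Step 4: the parametrization.} Along the curve $b\mapsto Q_{\ell(b),b}$, put
\begin{equation*}
t=\frac{\langle q_3,h_c\rangle}{\langle h_c,h_c\rangle}=b\,\frac{\langle\phi,h_c\rangle}{\langle h_c,h_c\rangle}.
\end{equation*}
This is an odd function of $b$ with nonzero derivative at $0$. We use it as the parameter and write the curve as $(\lambda(t),Q_t)$. Then $\lambda,q_1,q_2$ are even in $t$, $q_3$ is odd, and $\partial_tQ_t=(0,0,h_c)$ at $t=0$. Taylor's formula gives \eqref{branch} with $H_t$ smooth and of the stated parity, and the orthogonality follows from the definition of $t$.

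Finally, choose a small ball $B\subset\mathcal H$ around $\chi_{\lambda_c}$, and then $\delta$, so that Step~3 applies in $U=(\lambda_c-\delta,\lambda_c+\delta)\times B$ and $\chi_\lambda\in B$ for $|\lambda-\lambda_c|<\delta$. Choose $\varepsilon$ so that $(\lambda(t),Q_t)\in U$ for $|t|<\varepsilon$. Then (ii) holds with $\mathfrak A=\{Q\in B:|\langle q_3,h_c\rangle|<\varepsilon\langle h_c,h_c\rangle\}$.
\end{proof}

\appendix

\section{Direction and stability of the new branch}\label{a_dir}

In the diagrams of \cite{pgk94,bisi03}, the bent director solutions appear for $\lambda>\lambda_c$ and are stable. These two features are not part of the statements of \cite{lamy} cited above, but they follow quickly from our construction. The idea of deriving stability from a component of constant sign comes from Ginzburg-Landau theory; see \cite{insz}.

\begin{prop}
For $\theta$ close enough to $-8$ we have $\lambda''(0)>0$, and $D^2E_{\lambda(t)}(Q_t)$ is positive definite for small $t\neq0$.
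\end{prop}

\begin{proof}
\textit{Direction.} The sign of $\lambda''(0)$ is that of $\ell''(0)=-\partial_b^2g/\partial_\lambda g$, so we must show that $\partial_b^2g(\lambda_c,0)>0$. Since $g$ and $\lambda_c$ depend smoothly on $\theta$, we may take $\theta=-8$.

Consider $Q_{\lambda_c,b}$ for small $b$. The function $u=q_1-2/3$ vanishes at $\pm1$ and solves $u''=\lambda_c^2(4q_1+S)u$, with $4q_1+S>0$. Hence $u=0$ and $W=q_2^2+b^2\phi^2-4$. By evenness we may expand
\begin{equation*}
q_2=q+b^2w+O(b^4),\qquad\phi=\phi_0+O(b^2),\qquad W=W_0+b^2Z+O(b^4),
\end{equation*}
where $w(\pm1)=0$ and $Z=\phi_0^2+2qw$. The equation for $q_2$ gives $w''=\lambda_c^2(W_0w+Zq)$, so that $\Psi[w]=-2\int Zqw$. Consequently
\begin{equation*}
\int Z\phi_0^2=\int Z^2+\Psi[w]>0,
\end{equation*}
because $\Psi\geq0$ at $\lambda_c$ and $Z(0)=\phi_0(0)^2>0$. Integrating $(\phi'\phi_0-\phi\phi_0')'$, we get
\begin{equation*}
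-\phi_0'(1)\,g(\lambda_c,b)=\lambda_c^2\int(W-W_0)\phi\phi_0=\lambda_c^2b^2\int Z\phi_0^2+O(b^4),
\end{equation*}
and the claim follows since $\phi_0'(1)<0$.

\textit{Stability.} Let $\Psi_t$ be the form \eqref{Psi} with $(\lambda(t),Q_t)$ in place of $(\lambda,\chi)$. Up to a constant, $f-\frac12W^2$ equals $16q_1^3-8q_1^2+\frac43\theta q_1$. Therefore, for $H=(h_1,h_2,h_3)$,
\begin{equation*}
\begin{split}
D^2E_{\lambda(t)}(Q_t)[H]&=3\Psi_t[h_1]+\Psi_t[h_2]+\Psi_t[h_3]\\
&\quad+\int\Big((DW(Q_t)\cdot H)^2+16(6q_1-1)h_1^2\Big)dx.
\end{split}
\end{equation*}
On the new branch, $\phi$ vanishes at $\pm1$ and is $C^1$-close to a positive multiple of $\psi_{\lambda_c}$, so it is positive in $(-1,1)$. It is thus a first eigenfunction of $\Psi_t$, with eigenvalue $0$. Moreover $q_1>1/6$ for $\theta$ near $-8$ and $t$ small. So all the terms above are nonnegative. If they all vanish, then $h_1=0$ and $(h_2,h_3)=(\alpha\phi,\beta\phi)$ for constants $\alpha,\beta$ with $\alpha q_2+\beta q_3\equiv0$. Evaluating at $x=1$ gives $\alpha=0$, and then $\beta=0$ because $q_3\not\equiv0$.
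\end{proof}

\end{document}
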